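\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\title{On the Approximation of Symmetric Submodular Functions\\ by Hypergraph Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devanur, Dughmi, Schwartz, Sharma, and Singh (2013) raised the following question: \emph{how closely can an arbitrary symmetric submodular function on $n$ elements be approximated by the cut function of a weighted hypergraph?} They achieved a factor of $n-1$, and Beideman, Chandrasekaran, Chekuri, and Xu (FSTTCS 2022) proved a lower bound of $\Omega(n^{1/3}/\log^2 n)$.

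We show that the correct exponent is $1/3$. Every symmetric submodular function is within a factor $O(n^{1/3})$ of a hypergraph cut function, and a factor $\Omega((n/\log n)^{1/3})$ is sometimes necessary. The proof uses tools resembling the greedily-optimal sets and random prefixes with which Khanna, Putterman, and Song find matroid bases in parallel. To apply these tools without monotonicity, we prove a decomposition theorem: up to a factor $O(\log n)$, every symmetric submodular function is a sum of \emph{monotone} submodular functions, each evaluated on the side of the cut that avoids a fixed root.

As applications, symmetric submodular functions have polynomial-size sketches with factor $O(n^{1/3})$, and they can be learned from random examples in polynomial time with factor $\widetilde O(n^{1/3})$. Both results improve the $O(\sqrt n)$ bound of Balcan, Harvey, and Iwata and are optimal up to logarithmic factors.
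\end{abstract}

\section{Introduction}

A recurring goal in combinatorial optimization is to replace an abstract object by a concrete one that behaves almost identically. Metrics are replaced by trees, convex bodies by ellipsoids, and valuations by short sketches \cite{GHIM09,BDF12,BH18}. The factor lost in such a replacement measures how much generality the abstraction contains.

This paper studies that factor for \emph{symmetric submodular functions}, which are the standard abstraction of the size of a cut. They include the cut functions of graphs and hypergraphs, the connectivity function of a matroid, the cut-rank function of a graph, and the mutual information between a set of random variables and its complement. We consider an open problem of Devanur, Dughmi, Schwartz, Sharma, and Singh \cite{DDSSS13}:

\begin{quote}
\emph{What is the smallest $\beta$ such that every symmetric submodular function on $n$ elements is approximated within a factor $\beta$ by a hypergraph cut function?}
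\end{quote}

All set functions in this paper are nonnegative and vanish on the empty set. A function $f:2^V\to\R_{\ge0}$ is \emph{submodular} if $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y$, and \emph{symmetric} if $f(X)=f(V\setminus X)$ for all $X$. A set $X$ \emph{cuts} $T\subseteq V$ if $T$ meets both $X$ and $V\setminus X$. A \emph{hypergraph cut function} has the form $h(X)=\sum_{T:\,X\text{ cuts }T}y_T$ with $y_T\ge0$. We say that $h$ \emph{$\beta$-approximates} $f$ if $f(X)\le h(X)\le\beta f(X)$ for every $X\subseteq V$.

For ordinary graphs, the best factor is $\Theta(n)$ \cite{DDSSS13}. Hyperedges are more expressive, and Beideman, Chandrasekaran, Chekuri, and Xu \cite{BCCX22} obtained constant factors for several special classes. They also proved that $\Omega(n^{1/3}/\log^2n)$ is necessary in general. To our knowledge, the best general upper bound has remained the factor $n-1$ that graphs already achieve.

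\subsection{Our Contributions}

We determine the answer up to a factor $O(\log^{1/3}n)$.

\begin{theorem}[Main Result]\label{thm:main}
Every symmetric submodular function on $n$ elements is $O(n^{1/3})$-approximated by the cut function of a hypergraph with $O(n\log n)$ hyperedges. For some symmetric submodular functions, every approximation by a hypergraph cut function has factor $\Omega((n/\log n)^{1/3})$.
\end{theorem}

\begin{remark}
The upper bound is necessarily an existence statement. Polynomially many value queries cannot approximate a monotone submodular function everywhere within $o(\sqrt{n/\log n})$ \cite{GHIM09,SF11}, and Fact~\ref{fact:rooted} transfers this to symmetric functions.
\end{remark}

\paragraph{Decomposition into monotone functions.} For $r\in V$, let $X^r$ denote whichever of $X$ and $V\setminus X$ does not contain $r$. If $g$ is monotone and submodular, then $X\mapsto g(X^r)$ is symmetric and submodular. Our main structural tool is an approximate converse.

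\begin{theorem}\label{thm:rooted}
For every symmetric submodular function $f$ on a set $V$ of $n$ elements, there are monotone submodular functions $(g_r)_{r\in V}$ such that $X\mapsto\sum_{r\in V}g_r(X^r)$ is an $O(\log n)$-approximation of $f$.
\end{theorem}

\paragraph{Sketching and learning.} A \emph{$\beta$-sketch} of $f$ is a description of a function that $\beta$-approximates $f$ \cite{BDF12}. In the \emph{PMAC model} \cite{BH18}, a learner receives pairs $(X,f(X))$ with the sets $X$ drawn independently from an unknown distribution. In time $\mathrm{poly}(n,1/\epsilon,1/\delta)$, and with probability $1-\delta$, it must output a function $H$ such that $f(X)\le H(X)\le\beta f(X)$ on a $1-\epsilon$ fraction of the distribution.\footnote{Running times are also polynomial in the bit length of the labels. The notation $\widetilde O$ and $\widetilde\Omega$ suppresses polylogarithmic factors.} For symmetric submodular functions, Balcan, Harvey, and Iwata \cite{BHI12} obtained the factor $O(\sqrt n)$ for both tasks, against a lower bound of $\widetilde\Omega(n^{1/3})$. We close this gap too.

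\begin{theorem}\label{thm:learning}
Every symmetric submodular function with values in $\{0,\dots,M\}$ has an $O(n^{1/3})$-sketch of $O(n\log n\cdot(n+\log M))$ bits. Symmetric submodular functions are PMAC-learnable, under every distribution, with factor $O(n^{1/3}\log^{5/3}n)$.
\end{theorem}

\subsection{Technical Overview}

\subsubsection{Prior Work}

The approximation of \cite{DDSSS13} is the Gomory--Hu tree of $f$. A set $X$ can cut all $n-1$ tree edges, and each can weigh as much as $f(X)$. The approximation of \cite{BHI12} comes from an ellipsoid and is the square root of a quadratic form, so it does not supply a hypergraph.

Part of our proof resembles the algorithm of Khanna, Putterman, and Song \cite{KPS25} for finding a matroid basis in few rounds. They draw a random witness of dependence, namely the first circuit of a random permutation. They then choose a \emph{greedily-optimal} set, which trades the probability of containing the witness against a price on its size. Optimality forces each element of this set to appear in the witness often, and so a few random prefixes span many of its elements. We use a similar mechanism with a different witness. Spanning only makes sense for monotone functions, so we first need to extract monotone functions from $f$.

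\subsubsection{Warming Up with Hypergraphs}

By duality, we may fix a measure $\mu$ on sets and look for a function $h\ge f$ whose \emph{cost} $\mu[h]=\sum_S\mu(S)h(S)$ is not much larger than $\mu[f]$. Let $d(u,v)$ be the measure of the sets that separate $u$ from $v$.

Suppose first that $f$ is itself a hypergraph cut function. Adding a root $r$ to a hyperedge $T$ makes its contribution a monotone function of $X^r$, and raises its cost by at most the distance from $r$ to $T$. This is too expensive for cheap hyperedges far from $r$. We therefore find a balanced set $A$ within some distance $\Delta$ of $r$ such that $\Delta f(A)=O(\mu[f])$. We add $r$ only to the hyperedges cut by $A$, and recurse on both sides. Each of the $O(\log n)$ levels costs $O(\mu[f])$.

\subsubsection{Extending the Decomposition to General Functions}

A general $f$ has no hyperedges to sort into crossing and non-crossing ones. We use two substitutes, defined for $Y\subseteq A$:
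\[
f_A(Y)=\tfrac12\bigl(f(Y)+f(A\setminus Y)-f(A)\bigr),\qquad g_A(Y)=\min_{Y\subseteq Z\subseteq A}f(Z).
\]
The first is symmetric and submodular on $A$, and the second is monotone and submodular. With $B=V\setminus A$, we prove
\[
f_A+f_B\ \le\ f\ \le\ f_A+f_B+g_A+g_B.
\]
The functions $f_A,f_B$ have coefficient $1$ on both sides, so losses add over the levels of the recursion and do not multiply. Convexity of the Lov\'asz extension shows that $g_A+g_B$ costs $O(\mu[f]+\Delta f(A))$, as it did in the warm-up.

\subsubsection{Making Progress through Random Prefixes}

Now let $g$ be one of the monotone pieces, on $N$ elements. Assume for the moment that $\mu$ is a probability distribution on sets of value at most $b$. For a set $S$ in its support, our witness is the intersection $X\cap S$ with a random $X\sim\mu$. A fractional version of a greedily-optimal set, with price $\lambda$ per element, splits $S$ into a \emph{core} and a \emph{fringe}.

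The witness rarely meets the fringe, so we can afford to pay for the fringe whenever it is hit. Core elements appear in the witness often. If they still have large marginal value over a set $U$, then adding $S$ to $U$ significantly lowers the average marginal value of $X$ over $U$. That average starts at no more than $b$. Hence the union $U$ of a random prefix of $t$ sets nearly spans the cores.

\subsubsection{Putting the Pieces Together}

The resulting upper bound on $g$ has three terms.
\begin{center}
\begin{tabular}{|l||c|}
\hline
Term & Cost\\\hline
Value of the prefix $U$ & $tb$\\\hline
Marginal values of the cores over $U$ & $b/(\lambda t)$\\\hline
Fringes & $\lambda Nb$\\\hline
\end{tabular}
\end{center}
All three equal $N^{1/3}b$ when $t=N^{1/3}$ and $\lambda=N^{-2/3}$. We combine the scales $b$ without a logarithmic loss by growing one prefix across all of them. This gives a coverage function, which becomes a hypergraph cut function once the root is added. Since $N$ decreases geometrically down the decomposition, the total factor is $O(n^{1/3})$.

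\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:decomp} gives the decomposition and proves Theorem~\ref{thm:rooted}. Section~\ref{sec:cover} treats the monotone pieces. Section~\ref{sec:tight} proves Theorem~\ref{thm:main} and the bound on sketches. The learning algorithm is in Appendix~\ref{sec:learning}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We assume $n=|V|\ge2$. A \emph{measure} $\mu$ assigns a nonnegative weight to every subset of a ground set. We write $\mu[F]$, or $\mu[F(S)]$, for $\sum_S\mu(S)F(S)$. The \emph{frequency} of an element $e$ is $p_e=\sum_{S\ni e}\mu(S)$. We write $g(X\mid U)=g(X\cup U)-g(U)$, and a maximum over the empty set is $0$. Let $\hit_T(X)$ be $1$ if $X\cap T\neq\emptyset$ and $0$ otherwise. A \emph{coverage function} is a nonnegative combination of the functions $\hit_T$.

\subsection{Submodular Functions}

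\begin{fact}\label{fact:boolean}
If $f$ is symmetric and submodular, then each of $f(X\cup Y)$, $f(X\cap Y)$, $f(X\setminus Y)$ and $f(X\triangle Y)$ is at most $f(X)+f(Y)$.
\end{fact}

Indeed, submodularity for $X$ and $V\setminus Y$ gives $f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y)$. The rest follows from submodularity and nonnegativity.

\begin{fact}\label{fact:rooted}
If $g$ is monotone and submodular, then $X\mapsto g(X^r)$ is symmetric and submodular.
\end{fact}

If $r$ lies in both or neither of $X,Y$, the required inequality is submodularity of $g$. Otherwise it reads $g(X^r)+g(Y^r)\ge g(X^r\setminus Y^r)+g(Y^r\setminus X^r)$, which follows from monotonicity.

The next fact expresses the convexity and homogeneity of the Lov\'asz extension.

\begin{fact}[\cite{Lov83}]\label{fact:lovasz}
Let $f$ be submodular and let $\mu$ be a measure with frequencies $p_e$. Then
\[
\int_0^\infty f(\{e:p_e>\theta\})\,d\theta\le\mu[f].
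\]
In particular, if $f$ is also monotone and $p_e\ge1$ for every $e\in X$, then $f(X)\le\mu[f]$.
\end{fact}

\subsection{Duality and Sparsification}

\begin{lemma}\label{lem:duality}
Let $\mathcal C$ be a polyhedral cone of set functions. Suppose that for every measure $\mu$ some $h\in\mathcal C$ satisfies $h\ge f$ and $\mu[h]\le\beta\mu[f]$. Then some $h\in\mathcal C$ $\beta$-approximates $f$.
\end{lemma}

\begin{proof}
Otherwise the nonempty polyhedra $\{h\in\mathcal C:h\ge f\}$ and $\{z\in\R^{2^V}:z\le\beta f\}$ are disjoint. Some linear functional $\mu$ then has a larger infimum on the first than its supremum on the second. That supremum is finite, so $\mu\ge0$ and the supremum equals $\beta\mu[f]$. This contradicts the hypothesis.
\end{proof}

\begin{theorem}[\cite{CKN20}]\label{thm:sparsifier}
Every weighted hypergraph on $n$ vertices has a reweighted subhypergraph with $O(n\log n)$ hyperedges whose cut function $2$-approximates the original one. A randomized polynomial-time algorithm finds one with high probability.
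\end{theorem}

\section{Decomposition into Monotone Pieces}\label{sec:decomp}

In this section we bound a symmetric submodular function by a sum of cheap monotone pieces. Combining duality with a hierarchical decomposition of a metric is familiar from graph cuts \cite{Rac08}. The new step is a way to split a function that has no edges.

\subsection{Splitting Along a Cut}

Let $f$ be symmetric and submodular on a set $K$, partitioned as $K=A\cup B$.

\begin{definition}\label{def:split}
For $Y\subseteq A$, let
\[
f_A(Y)=\tfrac12\bigl(f(Y)+f(A\setminus Y)-f(A)\bigr),\qquad g_A(Y)=\min_{Y\subseteq Z\subseteq A}f(Z).
\]
Define $f_B$ and $g_B$ on subsets of $B$ in the same way.
\end{definition}

The function $f_A$ is nonnegative, symmetric on $A$, and zero on $\emptyset$. It is submodular because $Y\mapsto f(A\setminus Y)$ is. The function $g_A$ is monotone and satisfies $0\le g_A\le f$. It is also submodular: if $Z,Z'$ attain the minima for $Y,Y'$, then $Z\cup Z'$ and $Z\cap Z'$ are feasible for $Y\cup Y'$ and $Y\cap Y'$.

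\begin{lemma}\label{lem:split}
For every $X\subseteq K$ and $r\in K$,
\[
0\ \le\ f(X)-f_A(X\cap A)-f_B(X\cap B)\ \le\ g_A(X^r\cap A)+g_B(X^r\cap B).
\]
\end{lemma}

\begin{proof}
The middle expression does not change when $X$ is complemented, so assume $X=X^r$. By symmetry, $f(B\setminus X)=f(X\cup A)$ and $f(A\setminus X)=f(X\cup B)$. The middle expression therefore equals $(I_A+I_B)/2$, where
\[
I_C=f(X)+f(C)-f(X\cap C)-f(X\cup C).
\]
Submodularity gives $I_A,I_B\ge0$, which proves the first inequality.

For the second, let $Y=X\cap B$ and take any $Z$ with $Y\subseteq Z\subseteq B$. Then
\[
I_A\ \le\ f(Y)+f(A)-f(A\cup Y)\ \le\ f(Z)+f(A)-f(A\cup Z)\ \le\ 2f(Z).
\]
The first step uses $f(X)\le f(X\cap A)+f(Y)$. The second is submodularity for $A\cup Y$ and $Z$. The third is Fact~\ref{fact:boolean} for $A=(A\cup Z)\setminus Z$. Minimizing over $Z$ gives $I_A\le2g_B(X\cap B)$. Exchanging $A$ and $B$ gives $I_B\le 2g_A(X\cap A)$.
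\end{proof}

\begin{remark}
Since $g_A,g_B\le f(A)$, a split changes each value of $f$ by $O(f(A))$. An additive estimate in this spirit underlies Razborov's bound on submodular complexity measures \cite{Raz92}. We need the finer information that the error is bounded by a monotone submodular function of small cost.
\end{remark}

Now fix a measure $\mu$ on subsets of $K$, with total mass $M$. Let $d(u,v)$ be the mass of the sets containing exactly one of $u,v$, and let $\Ball(r,\theta)=\{v\in K:d(r,v)\le\theta\}$. Among the sets $S^r$, the element $v$ has frequency $d(r,v)$. Writing $F_\theta=K\setminus\Ball(r,\theta)$, Fact~\ref{fact:lovasz} thus gives
\begin{equation}\label{eq:balls}
\int_0^\infty f(F_\theta)\,d\theta\le\mu[f].
\end{equation}

\begin{claim}\label{clm:cost}
If $A\subseteq\Ball(r,2\Delta)$, then
\[
\mu\bigl[g_A(S^r\cap A)+g_B(S^r\cap B)\bigr]\le3\mu[f]+4\Delta f(A).
\]
\end{claim}

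\begin{proof}
Let $C\in\{A,B\}$. By $g_C\le f$ and submodularity,
\[
g_C(S^r\cap C)\le f(S)+f(C)-f(S^r\cup C).
\]
Among the sets $S^r\cup C$, an element of $C$ has frequency $M$, and any other element $v$ has frequency $d(r,v)\le M$. Fact~\ref{fact:lovasz} gives $\mu[f(S^r\cup C)]\ge\int_0^Mf(C\cup F_\theta)\,d\theta$. Hence
\[
\mu[g_C(S^r\cap C)]\le\mu[f]+\int_0^M\bigl(f(C)-f(C\cup F_\theta)\bigr)\,d\theta.
\]
For $\theta<2\Delta$, the integrand is at most $f(C)=f(A)$. For $\theta\ge2\Delta$ we have $F_\theta\subseteq B$. The integrand then vanishes if $C=B$. If $C=A$, it is at most $f(F_\theta)$, because $A=(A\cup F_\theta)\setminus F_\theta$. Adding the two cases and applying \eqref{eq:balls} proves the claim.
\end{proof}

\subsection{Finding a Cheap Balanced Cut}

We next choose $r$, $\Delta$ and $A$. The construction combines a ball of random radius, as in region growing \cite{LR99}, with a short sequence of samples from $\mu$. It never consults $f$, which will matter for learning.

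\begin{algorithm}[ht]
\caption{FindCut$(K,\mu)$, for $k=|K|\ge2$}\label{alg:cut}
Let $\Delta\ge0$ be minimal such that $|\Ball(r,\Delta)|>k/2$ for some $r\in K$, and fix this $r$\\
\If{$\Delta=0$}{\Return $r$ and any $A\subseteq\Ball(r,0)$ with $|A|=\lfloor k/2\rfloor$}
\Repeat{$|A|\cdot|K\setminus A|\ge k^2/64$}{
Draw $S_1,\dots,S_t$ independently from $\mu/M$, where $t=\lceil M/\Delta\rceil$\\
Select each of $K,S_1,\dots,S_t$ independently with probability $1/2$\\
Let $Z$ be the symmetric difference of the selected sets\\
Draw $\theta$ uniformly from $[\Delta,2\Delta]$ and set $A\gets Z\cap\Ball(r,\theta)$
}
\Return $r$ and $A$
\end{algorithm}

\begin{claim}\label{clm:cut}
Each iteration of the loop in Algorithm~\ref{alg:cut} succeeds with probability at least $1/16$. The output satisfies $k/64\le|A|\le63k/64$. Moreover, for every symmetric submodular $f$ on $K$, with $B=K\setminus A$,
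\[
\E\,\mu\bigl[g_A(S^r\cap A)+g_B(S^r\cap B)\bigr]\le131\,\mu[f].
\]
\end{claim}

\begin{proof}
The case $\Delta=0$ is immediate from Claim~\ref{clm:cost}, so let $\Delta>0$. By minimality of $\Delta$, every $u\in K$ has at least $k/2$ elements at distance at least $\Delta$. There are therefore at least $k^2/4$ ordered pairs $(u,v)$ with $u\in\Ball(r,\Delta)$ and $d(u,v)\ge\Delta$.

Consider one iteration and one such pair. Some $S_i$ separates $u$ from $v$ with probability at least $1-(1-\Delta/M)^t\ge1/2$. In that event the four membership patterns of $(u,v)$ in $Z$ are equally likely. Thus $u\in A$ and $v\notin A$ with probability at least $1/8$, and $\E[|A|\cdot|K\setminus A|]\ge k^2/32$. The product never exceeds $k^2/4$, so it is at least $k^2/64$ with probability at least $1/16$. When this happens, both sides have at least $k/64$ elements.

Since $\Delta\le M$, we have $t\le2M/\Delta$. Fact~\ref{fact:boolean} and $f(K)=0$ give $\E f(Z)\le(t/2)\mu[f]/M\le\mu[f]/\Delta$. By \eqref{eq:balls} and symmetry, $\E f(\Ball(r,\theta))\le\mu[f]/\Delta$. So $\Delta\,\E f(A)\le2\mu[f]$ in a single iteration. Conditioning on success increases this by a factor of at most $16$. Claim~\ref{clm:cost} now gives the bound $(3+4\cdot32)\mu[f]$.
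\end{proof}

\subsection{Iterative Decomposition}

Given a measure $\mu$ on subsets of $V$, we build a binary tree whose top node is $V$. At a node $K$ with $|K|\ge2$, we run Algorithm~\ref{alg:cut}, with fresh randomness, on the image of $\mu$ under $S\mapsto S\cap K$. It returns a root $r_K\in K$ and a set $A$, and the children of $K$ are $A$ and $K\setminus A$. For $X\subseteq V$, write $X^K=X^{r_K}\cap K$.

The nodes at depth $j$ are disjoint and have size at most $(63/64)^jn$. In particular, the internal nodes occupy at most $D=\lceil64\ln n\rceil$ levels. Sums over $K$ below range over internal nodes.

\begin{theorem}[Decomposition Theorem]\label{thm:decomp}
Let $f$ be symmetric and submodular on $V$. For every outcome of the tree there are monotone submodular functions $g_K:2^K\to\R_{\ge0}$ such that:
\begin{enumerate}
\item $f(X)\le\sum_Kg_K(X^K)$ for every $X\subseteq V$.
\item $\E\sum_{K\text{ at depth }j}\mu[g_K(S^K)]\le131\,\mu[f]$ for every $j$.
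\end{enumerate}
\end{theorem}

\begin{proof}
We attach a symmetric submodular function $f_K$ to every node, starting from $f_V=f$. If $K$ has children $A,B$, apply Definition~\ref{def:split} to $f_K$. Attach the resulting $f_A,f_B$ to the children, and set $g_K(Y)=g_A(Y\cap A)+g_B(Y\cap B)$.

A leaf is a singleton, so its function is identically zero. Summing the second inequality of Lemma~\ref{lem:split} over the internal nodes proves item~1.

By the first inequality of that lemma and induction on $j$,
\[
\sum_{K\text{ at depth }j}f_K(X\cap K)\le f(X)\qquad\text{for every }X\subseteq V.
\]
Condition on all splits made at depths less than $j$. This fixes the nodes at depth $j$ and their functions. Claim~\ref{clm:cut} gives $\E\,\mu[g_K(S^K)]\le131\,\mu[f_K(S\cap K)]$ for each such internal node. Summing proves item~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
The monotone submodular functions form a polyhedral cone, and hence so do the functions $\sum_rg_r(X^r)$. This cone contains $\sum_Kg_K(X^K)$. For every $\mu$, Theorem~\ref{thm:decomp} provides an outcome in which this function dominates $f$ and costs at most $131D\,\mu[f]$. Lemma~\ref{lem:duality} completes the proof.
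\end{proof}

\section{Covering the Monotone Pieces}\label{sec:cover}

Throughout this section, $g$ is a monotone submodular function on a set $E$ of $N\ge1$ elements, and $\mu$ is a measure on subsets of $E$ with frequencies $p_e$. Our goal is a coverage function of small cost that dominates $g$. Sums over $S$ range over the support of $\mu$.

\subsection{Finding Cores with Many Intersections}

Define the \emph{load} of a set $S$ in the support as $\ell(S)=\sum_{e\in S}1/p_e$. Each element contributes at most $1$ to $\mu[\ell]$, so $\mu[\ell]\le N$.

\begin{definition}\label{def:core}
Let $S$ be in the support of $\mu$, and let $\lambda_S>0$ be a price. For $u\in\R^S_{\ge0}$, put
\[
\psi_S(u)=\sum_X\mu(X)\max_{e\in X\cap S}u_e.
\]
Fix a minimizer $u^*$ of $\psi_S(u)-\lambda_S\sum_eu_e$ subject to $0\le u_e\le1/p_e$. The \emph{fringe} of $S$ is $W(S)=\{e\in S:u^*_e=1/p_e\}$, and its \emph{core} is $C(S)=S\setminus W(S)$. We also let
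\[
\varphi_S(X)=\max_{e\in X\cap W(S)}1/p_e.
\]
\end{definition}

The minimizer can be found by linear programming. The function $\varphi_S$ is a nonnegative combination of the functions $\hit_T$ for the at most $N$ nonempty sets $T=\{e\in W(S):p_e\le\theta\}$.

\begin{remark}
Suppose $\mu$ is a distribution, and let $q(C)=\Pr_X[X\cap S\subseteq C]$. On the indicator vector of $S\setminus C$, the objective equals $-(q(C)-\lambda_S|C|)$ plus a constant. The core is thus a fractional form of the greedily-optimal set of \cite{KPS25}. Item~2 below plays the role of their lower bound on the probability that an element lies in the first circuit.
\end{remark}

\begin{claim}\label{clm:core}
The core and fringe satisfy:
\begin{enumerate}
\item $\mu[\varphi_S]\le\lambda_S\,\ell(S)$, where $\mu[\varphi_S]=\sum_X\mu(X)\varphi_S(X)$.
\item $\psi_S(x)\ge\lambda_S\sum_{e\in C(S)}x_e$ for every $x\in\R_{\ge0}^S$.
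\end{enumerate}
\end{claim}

\begin{proof}
Comparing $u^*$ with $0$ gives $\mu[\varphi_S]\le\psi_S(u^*)\le\lambda_S\sum_eu_e^*\le\lambda_S\ell(S)$.

For item~2, let $x'$ agree with $x$ on $C(S)$ and vanish elsewhere. The vector $u^*+\eta x'$ is feasible for small $\eta>0$. Since $\psi_S$ is subadditive, homogeneous and monotone,
\[
\eta\lambda_S\sum_ex'_e\le\psi_S(u^*+\eta x')-\psi_S(u^*)\le\eta\,\psi_S(x')\le\eta\,\psi_S(x).\qedhere
\]
\end{proof}

Let $\sigma_e=\frac1{p_e}\sum_{S:\,e\in C(S)}\mu(S)$ if $p_e>0$, and let $\sigma_e=1$ otherwise. For $U\subseteq E$, define the coverage function
\[
G_U(X)=\sum_S\mu(S)g(S)\varphi_S(X)+\sum_{e\in X}\sigma_e\,g(e\mid U),
\]
and the two quantities
\[
L(U)=\sum_S\mu(S)\sum_{e\in C(S)}g(e\mid U),\qquad R(U)=\sum_X\mu(X)g(X\mid U).
\]
Both $L$ and $R$ are nonnegative and nonincreasing in $U$. We use $R$ as a potential, much as conditional entropy is used in \cite{RT12}.

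\begin{claim}\label{clm:three}
For every $U\subseteq E$:
\begin{enumerate}
\item $g(X)\le g(U)+G_U(X)$ for every $X\subseteq E$.
\item $\mu[G_U]\le\sum_S\mu(S)g(S)\lambda_S\ell(S)+L(U)$.
\item $R(U)-R(U\cup S)\ge\lambda_S\sum_{e\in C(S)}g(e\mid U)$ for every $S$ in the support.
\end{enumerate}
\end{claim}

\begin{proof}
For item~1, put weight $\mu(S)\varphi_S(X)$ on each $S$, and an additional weight $\sigma_e$ on $\{e\}$ for each $e\in X$. An element $e\in X$ receives at least $1-\sigma_e$ from the sets whose fringe contains it, and so at least $1$ in total. Apply Fact~\ref{fact:lovasz} to the monotone submodular function $g(\cdot\mid U)$. Since $g(S\mid U)\le g(S)$, we obtain $g(X\mid U)\le G_U(X)$, which implies item~1.

Item~2 follows from Claim~\ref{clm:core}(1) and the identity $\sum_ep_e\sigma_eg(e\mid U)=L(U)$.

For item~3, submodularity for $X\cup U$ and $S\cup U$, followed by monotonicity, gives
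\[
g(X\mid U)-g(X\mid U\cup S)\ \ge\ g(X\cap S\mid U)\ \ge\ \max_{e\in X\cap S}g(e\mid U).
\]
Sum with weights $\mu(X)$, and apply Claim~\ref{clm:core}(2) with $x_e=g(e\mid U)$.
\end{proof}

\subsection{Making Progress at a Single Scale}

Write $\rho=N^{1/3}$. We grow the prefix $U$ one set at a time, choosing each set by averaging.

\begin{lemma}\label{lem:scale}
Suppose $g(S)\le b$ on the support of $\mu$, where $b>0$. For every $U_0\subseteq E$ there are a set $U\supseteq U_0$ and a coverage function $G$ such that
\[
g(U)\le g(U_0)+2\rho b,\qquad g\le g(U)+G,\qquad \mu[G]\le\frac{\rho\,\mu[g^2]}{b}+\rho\bigl(R(U_0)-R(U)\bigr).
\]
\end{lemma}

\begin{proof}
If $\mu[g^2]=0$, take $U=U_0$ and $G(X)=\sum_{e\in X}g(\{e\})$, which has cost $0$. Otherwise let $\lambda=\mu[g^2]/(\rho^2b)$. Use the price $\lambda_S=\lambda/g(S)$ when $g(S)>0$, and $\lambda_S=1$ when $g(S)=0$. Sets of the latter kind contribute nothing to $L$. By Claim~\ref{clm:three}(3), every $U$ satisfies
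\[
\sum_S\mu(S)g(S)\bigl(R(U)-R(U\cup S)\bigr)\ \ge\ \lambda L(U)=\sum_S\mu(S)g(S)^2\,\frac{L(U)}{\rho^2b}.
\]
Hence some $S$ in the support has $g(S)>0$ and
\[
R(U)-R(U\cup S)\ge g(S)\,\frac{L(U)}{\rho^2b}.
\]
Starting from $U_0$, add such sets, with repetitions allowed, until the sum of their values first reaches $\rho b$. This sum is at most $\rho b+b\le2\rho b$, which proves the first assertion for the final set $U$.

Since $L$ does not increase during the process, $R(U_0)-R(U)\ge L(U)/\rho$. Take $G=G_U$. Claim~\ref{clm:three}(1) is the second assertion. Claim~\ref{clm:three}(2) gives $\mu[G]\le\lambda N+L(U)$, and $\lambda N=\rho\,\mu[g^2]/b$. This proves the third.
\end{proof}

\subsection{Piecing the Scales Together}

\begin{lemma}\label{lem:cover}
For every measure $\mu$ there is a coverage function $h\ge g$ with $\mu[h]\le88N^{1/3}\mu[g]$.
\end{lemma}

\begin{proof}
Choose a finite interval of integers such that every $X$ with $g(X)>0$ satisfies
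\begin{equation}\label{eq:index}
8\rho2^k\le g(X)<16\rho2^k
\end{equation}
for some $k$ in the interval. Let $\mu_k$ be the restriction of $\mu$ to sets of value at most $2^k$. In increasing order of $k$, apply Lemma~\ref{lem:scale} to $\mu_k$ with $b=2^k$, starting from the previous output $U_{k-1}$ (initially $\emptyset$). Call the results $U_k$ and $G_k$. Then $g(U_k)\le\tau_k:=4\rho2^k$, and
\[
\mu_k[G_k]\le\rho2^{-k}\mu_k[g^2]+\rho\bigl(R(U_{k-1})-R(U_k)\bigr).
\]
Here $R$ is defined using all of $\mu$. This is allowed because each set contributes a nonnegative amount to the difference. The differences sum to at most $R(\emptyset)=\mu[g]$. Also, $\sum_{k:\,2^k\ge z}z^22^{-k}\le2z$ for every $z>0$. Thus
\begin{equation}\label{eq:sum}
\sum_k\mu_k[G_k]\le3\rho\,\mu[g].
\end{equation}

We next truncate $G_k$, as is done for budgeted additive functions in \cite{DDSSS13}. Let $h_k=\tau_k(1-\exp(-G_k/\tau_k))$. To see that $h_k$ is a coverage function, write $G_k=\sum_Ty_T\hit_T$ and select each $T$ independently with probability $1-\exp(-y_T/\tau_k)$. If $T^*$ is the union of the selected sets, then $h_k=\tau_k\,\E[\hit_{T^*}]$.

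Let $h=8\sum_kh_k$. If $X$ and $k$ satisfy \eqref{eq:index}, then $G_k(X)\ge g(X)-g(U_k)\ge\tau_k$. Hence $h_k(X)\ge\tau_k/2>g(X)/8$, and so $h\ge g$.

Finally, $h_k\le\min(G_k,\tau_k)$. By \eqref{eq:sum},
\[
\sum_k\mu[h_k]\le\sum_k\mu_k[G_k]+\sum_S\mu(S)\sum_{k:\,2^k<g(S)}\tau_k\le3\rho\,\mu[g]+8\rho\,\mu[g].\qedhere
\]
\end{proof}

\section{Nearly Tight Bounds for Hypergraph Cuts}\label{sec:tight}

\subsection{The Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix a measure $\mu$ and apply Theorem~\ref{thm:decomp}. At each internal node $K$, apply Lemma~\ref{lem:cover} to $g_K$ and the image of $\mu$ under $S\mapsto S^K$. This gives a coverage function $h_K\ge g_K$ on $K$ with
\[
\mu[h_K(S^K)]\le88|K|^{1/3}\mu[g_K(S^K)].
\]
For $T\subseteq K$, the set $X^K$ meets $T$ exactly when $X$ cuts $T\cup\{r_K\}$. Therefore $h(X)=\sum_Kh_K(X^K)$ is a hypergraph cut function. It dominates $f$ for every outcome of the tree, and
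\[
\E\,\mu[h]\le\sum_{j\ge0}88\bigl((63/64)^jn\bigr)^{1/3}\cdot131\,\mu[f]=O(n^{1/3})\,\mu[f].
\]
Some outcome is at least as good as this expectation. The hypergraph cut functions form a finitely generated cone, so Lemma~\ref{lem:duality} gives one that $O(n^{1/3})$-approximates $f$. Theorem~\ref{thm:sparsifier} reduces it to $O(n\log n)$ hyperedges.
\end{proof}

The sketching statement in Theorem~\ref{thm:learning} now follows from the next claim.

\begin{claim}\label{clm:bits}
Suppose $f$ has values in $\{0,\dots,M\}$, where $M\ge1$, and is $\beta$-approximated by a hypergraph cut function. Then $f$ has a $4\beta$-sketch of $O(n\log n\cdot(n+\log(\beta M)))$ bits.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:sparsifier}, there is a $2\beta$-approximation with $q=O(n\log n)$ hyperedges, each having positive weight and at least two vertices. Every weight is at most $2\beta M$. Round each weight up to a multiple of $1/q$. A cut with $f(X)=0$ still has value $0$, and any other cut gains at most $1\le f(X)$. The sketch lists the hyperedges and their rounded weights.
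\end{proof}

\subsection{The Lower Bound}

The construction in this subsection is that of Balcan and Harvey \cite{BH18}, which also underlies the earlier lower bounds. We only choose its parameters so as to lose fewer logarithmic factors.

\begin{lemma}\label{lem:shatter}
Let $|E|=N$ and $k\ge2$. Put $b=4\lceil\log_2(4k)\rceil$ and $\alpha=\lfloor(N/(200b))^{1/3}\rfloor$, and assume $\alpha\ge2$. There are sets $T_1,\dots,T_k\subseteq E$ with the following property. For every $I\subseteq[k]$, some monotone submodular $g_I:2^E\to\{0,\dots,\alpha b\}$ has $g_I(T_i)\le b$ for $i\in I$ and $g_I(T_i)=\alpha b$ for $i\notin I$.
\end{lemma}

\begin{proof}
Let $s=\alpha b$, and fix $s$ disjoint groups of $\lfloor N/s\rfloor\ge N/(2s)$ elements. Each $T_i$ independently picks a uniform element from each group. Write $T(J)=\bigcup_{i\in J}T_i$.

Fix $J$ with $1\le j=|J|\le4\alpha$, and reveal its $js$ picks in order. Each repeats an earlier pick with conditional probability at most $8\alpha s/N$. The probability of at least $bj/4$ repeats is thus at most
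\[
\binom{js}{bj/4}\Bigl(\frac{8\alpha s}{N}\Bigr)^{bj/4}\le\Bigl(\frac{32e\,\alpha^3b}{N}\Bigr)^{bj/4}\le2^{-bj/4}\le(4k)^{-j}.
\]
Since $\sum_{j\ge1}k^j(4k)^{-j}<1$, we may fix the sets so that
\begin{equation}\label{eq:expand}
|T(J)|\ge(s-b/4)|J|\qquad\text{whenever }|J|\le4\alpha.
\end{equation}
Define
\[
F(X,J)=|X\cup T(J)|-(s-b)|J|,\qquad g_I(X)=\min\Bigl\{s,\ \min_{J\subseteq I,\ |J|\le2\alpha}F(X,J)\Bigr\}.
\]
The function $g_I$ is monotone. By \eqref{eq:expand}, $F(X,J)\ge3b|J|/4$ when $|J|\le4\alpha$, and this exceeds $s$ when $|J|>2\alpha$. Hence $g_I\ge0$, $g_I(\emptyset)=0$, and $F(X,J)\ge g_I(X)$ for all $J\subseteq I$ with $|J|\le4\alpha$.

If $g_I(X)$ or $g_I(Y)$ equals $s$, the submodular inequality for $X,Y$ follows from monotonicity. Otherwise, let $J,J'$ attain the two minima. Then
\[
F(X,J)+F(Y,J')\ge F(X\cup Y,J\cup J')+F(X\cap Y,J\cap J')\ge g_I(X\cup Y)+g_I(X\cap Y).
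\]

If $i\in I$, then $g_I(T_i)\le F(T_i,\{i\})=b$. Now let $i\notin I$. We have $F(T_i,\emptyset)=s$. For nonempty $J\subseteq I$ with $|J|\le2\alpha$, applying \eqref{eq:expand} to $J\cup\{i\}$ gives $F(T_i,J)\ge s+b|J|-b(|J|+1)/4\ge s$. So $g_I(T_i)=s$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $N=n-1$ and $k=n^3$, so that $\alpha=\Omega((n/\log n)^{1/3})$. Add a root $r$ to $E$, and let $f_I(X)=g_I(X^r)$. These $2^k$ functions are symmetric and submodular by Fact~\ref{fact:rooted}. No function approximates two of them within a factor smaller than $\alpha$. Suppose each had a hypergraph approximation with factor smaller than $\alpha/4$. Claim~\ref{clm:bits} would give $2^{n^3}$ distinct sketches of $O(n^2\log n)$ bits each, which is impossible for large $n$.
\end{proof}

\begin{remark}
With $k$ a larger polynomial, the same count shows that polynomial-size sketches need factor $\Omega((n/\log n)^{1/3})$. The same holds for learners that use polynomially many samples. Given $m$ samples, take $k=100m$, a uniformly random $I$, and the uniform distribution on the $T_i$. On each unseen set, the learner achieves a factor smaller than $\alpha$ with probability at most $1/2$. Its expected error is at least $0.49$, which rules out $\epsilon=\delta=1/5$.
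\end{remark}

\section{Conclusions}

The best factor for approximating symmetric submodular functions by hypergraph cuts lies between $\Omega((n/\log n)^{1/3})$ and $O(n^{1/3})$. The exponent $1/3$ also governs sketching and distribution-free learning of these functions. We have not removed the remaining logarithmic gaps, and we do not know whether the factor $O(\log n)$ in Theorem~\ref{thm:rooted} can be made constant. The decomposition may also help to carry other results from monotone to symmetric submodular functions.

\appendix

\section{Proof of Theorem~\ref{thm:learning}}\label{sec:learning}

It remains to give the learning algorithm. The learner cannot evaluate the functions $g_K$, even on its own samples. However, the tree depends only on the measure, and so do the cores when all prices are equal. The learner can therefore list the terms of a good upper bound and find their coefficients by linear programming.

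Equal prices require every set to have small load. We arrange this by removing outliers, in the spirit of \cite{DV04}.

\begin{claim}\label{clm:outliers}
Given a list of $s\ge1$ subsets of an $N$-element set, one can find in polynomial time a sublist of at least $s/2$ sets such that, under the uniform distribution on the sublist, each of them has load at most $\Lambda=\lceil4N(1+\ln(4N))\rceil$.
\end{claim}

\begin{proof}
Let $c_e$ be the number of remaining sets that contain $e$. Repeatedly delete a set $S$ if (i) some $e\in S$ has $c_e\le s/(4N)$, or (ii) case (i) fails and $\sum_{e\in S}1/c_e>\Lambda/s$.

Each element causes at most $s/(4N)$ deletions of type (i), so there are at most $s/4$ of these. The potential $\sum_e\sum_{s/(4N)<i\le c_e}1/i$ starts at no more than $N(1+\ln(4N))$ and never increases. A deletion of type (ii) lowers it by more than $\Lambda/s$, so there are at most $s/4$ of these as well. Each surviving set has load at most $s\sum_{e\in S}1/c_e\le\Lambda$.
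\end{proof}

For a graph $\Gamma$ on $V$, let $\chi_\Gamma(X)$ indicate that $X$ cuts at least one edge of $\Gamma$. This function depends only on the connected components of $\Gamma$, so there are at most $n^n$ such functions. A \emph{$q$-term predictor} is a function $y_0+\sum_{i=1}^qy_i\chi_{\Gamma_i}$ with nonnegative coefficients. Predictors need not vanish on the empty set.

\begin{lemma}\label{lem:weak}
There are $q=O(n\log^2n)$, $\beta_0=O(n^{1/3}\log^{5/3}n)$, and an expected polynomial-time algorithm with the following guarantee. Its input is a list $\cX$ of sets labeled by a symmetric submodular function $f$, a number $b\ge0$, and a nonempty sublist $\cL$ whose labels are at most $b$. Its output is a $q$-term predictor $H$ such that $H\ge f$ on all of $\cX$, and $H\le\beta_0b$ on at least a quarter of $\cL$.
\end{lemma}

\begin{proof}
The conclusion can be checked from the input, so it suffices to describe an attempt that succeeds with constant probability.

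Let $\mu$ be uniform on $\cL$, and build the tree of Section~\ref{sec:decomp}. All distances are multiples of $1/|\cL|$, so this takes expected polynomial time. With $K$ ranging over internal nodes, put
\[
E=\{(K,v):v\in K\},\qquad\Phi(X)=\{(K,v):v\in X^K\},\qquad N=|E|\le nD.
\]
The function $g(Y)=\sum_Kg_K(\{v:(K,v)\in Y\})$ is monotone and submodular on $E$, and $f\le g\circ\Phi$. By Theorem~\ref{thm:decomp} and Markov's inequality, $\mu[g\circ\Phi]\le262Db$ with probability at least $1/2$. Assume this event.

Apply Claim~\ref{clm:outliers} to the sets $\Phi(S)$ for $S\in\cL$. Let $\cL'$ be the surviving sublist, and let $\nu$ be the distribution of $\Phi(S)$ for uniform $S\in\cL'$. Then $\gamma:=\nu[g]\le524Db$. Set $t=\lceil\Lambda^{1/3}\rceil$, and compute the cores and fringes for $\nu$ with every price equal to $1/t^2$.

For the analysis, let $U_i$ be the union of the first $i$ sets in a sequence of independent samples from $\nu$. For $i<t$, Claim~\ref{clm:three}(3) gives
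\[
\E[R(U_i)-R(U_{i+1})]\ge\E[L(U_i)]/t^2\ge\E[L(U_t)]/t^2.
\]
Summing over $i$ and using $R(\emptyset)=\gamma$ yields $\E L(U_t)\le t\gamma$. Also, $\E g(U_t)\le t\gamma$. The first term in Claim~\ref{clm:three}(2) is at most $\gamma\Lambda/t^2\le t\gamma$. Hence some $U$ satisfies
\[
g\le g(U)+G_U\qquad\text{and}\qquad g(U)+\nu[G_U]\le3t\gamma.
\]
The function $g(U)+G_U$ is a nonnegative combination of the constant $1$, the functions $\hit_{\{e\}}$, and the functions $\varphi_S$. The algorithm knows all of these. It solves a linear program for a nonnegative combination $G$ of them that minimizes $\nu[G]$, subject to $G(\Phi(X))\ge f(X)$ for every $X\in\cX$. The optimum is at most $3t\gamma$, so $G\circ\Phi\le6t\gamma$ on at least half of $\cL'$.

The nonconstant part of $G$ is an explicit coverage function on $E$. Adding one new vertex to each of its sets $T$ turns it into a hypergraph cut function. Theorem~\ref{thm:sparsifier} then gives $G'$ with $G\le G'\le2G$ and $O(N\log N)$ terms.

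Finally, $\hit_T\circ\Phi=\chi_\Gamma$ for the graph $\Gamma$ with edges $r_Kv$, $(K,v)\in T$. Thus $H=G'\circ\Phi$ is a predictor with $O(n\log^2n)$ terms. It dominates $f$ on $\cX$. On at least a quarter of $\cL$, it is at most $12t\gamma=O((n\log^2n)^{1/3}\log n)\,b$.
\end{proof}

\begin{proof}[Proof of the learning statement in Theorem~\ref{thm:learning}]
Draw a list $\cX$ of $m\ge2$ examples. Group them into one class for the label $0$ and one class for each interval $(b/2,b]$, where $b$ is an integer power of two. By Theorem~\ref{thm:main}, each positive value of $f$ is within a factor $\mathrm{poly}(n)$ of one of $O(n\log n)$ hyperedge weights, namely the largest weight in the corresponding cut. So only $O(n\log^2n)$ classes are nonempty.

For each class, apply Lemma~\ref{lem:weak} with $\cL$ equal to its remaining examples, using $b=0$ for the zero class. Peel from $\cL$ the examples on which the predictor is at most $\beta_0b$, and repeat until none remain. The list $\cX$ stays fixed. This produces at most $k=O(n\log^2n\log m)$ predictors $H_i$. Their minimum $H$ satisfies $f\le H\le\beta f$ on all of $\cX$, where $\beta=2\beta_0$. We output $H$.

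Generalization follows by an Occam argument \cite{BEHW87}. For the fixed target $f$, the \emph{error set} of $H$ consists of the sets on which $f\le H\le\beta f$ fails. It is determined by the truth values of $H_i(X)\ge f(X)$ and $H_i(X)\le\beta f(X)$, over all $i$ and all $X\subseteq V$.

A predictor has at most $n^{nq}$ choices for its functions $\chi_\Gamma$. Once these are fixed, its truth values are those of $2^{n+1}$ affine inequalities in $q+1$ variables. Such inequalities admit at most $(2^{n+1}+1)^{q+1}$ truth patterns. Hence there are $2^{O(kqn\log n)}$ possible error sets. The probability that one of them has measure above $\epsilon$ and contains no sample is at most
\[
2^{O(kqn\log n)}e^{-\epsilon m}.
\]
This is at most $\delta/2$ for some $m=\widetilde O((n^3+\log(1/\delta))/\epsilon)$. The expected running time is polynomial. Stopping after $2/\delta$ times a polynomial bound on it adds at most $\delta/2$ to the failure probability.
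\end{proof}

\end{document}
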